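\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Emp}[Thm]{}
\numberwithin{equation}{section}
\newcommand{\C}[1]{\mathcal{#1}}
\newcommand{\qlbar}{\overline{\mathbb Q}_\ell}
\newcommand{\zl}{\mathbb Z_\ell}
\newcommand{\fc}{\mathfrak c}
\newcommand{\bR}{\mathbf R}
\newcommand{\bX}{\mathbb X}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\Fbar}{\overline F}
\newcommand{\uk}{\underline\kappa}
\newcommand{\wh}{\widehat}
\newcommand{\Zs}{Z^{spec}}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hck}{Hck}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spd}{Spd}
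\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{The spectral Bernstein center and relative endoscopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_1,H_2$ be connected reductive subgroups of a connected reductive group $G$ over a
non-archimedean local field, such that the generic stabilizer of $H_1\times H_2$ on $G$ is a torus.
We prove that the spectral Bernstein center of Fargues and Scholze preserves stability, and every other
endoscopic type, of relative orbital integrals on the regular locus. The residue characteristic is
arbitrary, and neither transfer nor a fundamental lemma is used. As an application, we decompose the
relative characters of a supercuspidal Fargues--Scholze packet into stable and endoscopic parts on
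the elliptic set.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

\noindent{\bf Stable elements of the Bernstein center.}
Let $G$ be a connected reductive group over a non-archimedean local field $F$.
Bezrukavnikov, Kazhdan and Varshavsky \cite{BKV} conjectured that the stable distributions in the
Bernstein center of $G(F)$ form a subalgebra, whose characters are the semisimple Langlands parameters
when $G$ is split. As evidence they showed, in large positive characteristic, that the depth zero
projector is stable on the regular semisimple set.

Fargues and Scholze \cite{FS} later constructed a homomorphism from the ring $\Zs$ of functions on
Langlands parameters to the Bernstein center. For $F$ of characteristic zero, Hansen \cite{Ha} proved
that $\Zs$ preserves the space of functions whose stable orbital integrals vanish. So the
decomposition of $C_c^\infty(G(F))$ according to Langlands parameters is compatible with stabilization,
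even though the local Langlands correspondence is not known in general.

\vskip 8truept\noindent{\bf The relative problem.}
The same question arises for relative trace formulas. Here one is given subgroups $H_1,H_2\subset G$,
and conjugacy classes are replaced by the orbits of $H=H_1\times H_2$ on $G$. Characters are replaced by
the relative characters of distinguished representations. A geometric orbit again breaks up into several
rational ones, so there are stable orbital integrals and $\kappa$-orbital integrals. One expects relative
characters to form stable and endoscopic combinations inside $L$-packets.

We call the pair $(H_1,H_2)$ \emph{toral} if the generic stabilizer of $H$ on $G$ is a torus
(see \ref{E:toral}). Examples are Galois symmetric pairs, the linear and unitary Friedberg--Jacquet
pairs, and the pair $(SO_{2n},Sp_{2n})$ in $GL_{2n}$. Our main result is the following
(see Theorem \ref{T:main} and Corollary \ref{C:types}).

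\begin{ThmA}
Let $(H_1,H_2)$ be a toral pair, let $z\in\Zs$, and let $f\in C_c^\infty(G(F))$ be supported on the
regular locus. If the stable $H$-orbital integrals of $f$ vanish, then so do those of $zf$.
Consequently, for every $H$-stable distribution $D$, the distribution $zD$ is $H$-stable on the regular locus.

The same holds for the $\kappa$-orbital integrals of any fixed endoscopic type, and for families of
functions on the pure inner forms of the pair.
\end{ThmA}

\noindent{\bf Relative characters.}
Applying Theorem A to idempotents of $\Zs$, we get a spectral statement (see Theorem \ref{T:char}).

\begin{ThmB}
Assume moreover that the center of $G$ is anisotropic, and let $\phi$ be a supercuspidal Langlands
parameter. On the elliptic set, every relative character with Fargues--Scholze parameter $\phi$ is a sum
of relative characters with parameter $\phi$, each having a single endoscopic type. In particular, its
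stable average is again the restriction of a relative character with parameter $\phi$.
\end{ThmB}

Since stable averaging mixes pure inner forms, this also transfers distinction from one form to another.

\vskip 8truept\noindent{\bf Our approach.}
Test functions define compactly supported cohomology classes on the stack
$\C Y=\Bun_{H_1}\times_{\Bun_G}\Bun_{H_2}$ of the Fargues--Fontaine curve. Over a regular orbit with
stabilizer $S$, this stack is $\Bun_S$. Its components form the Kottwitz group $B(S)$, so endoscopy
becomes Fourier analysis on $B(S)$. We extend enough translations of $B(S)$ to operators on the cohomology
of all of $\C Y$, and we do it in such a way that they commute with $\Zs$.

A cocharacter of $S$ gives cocharacters of $H_1$ and $H_2$. The corresponding Schubert varieties have
complementary dimensions in a Schubert variety of $G$, precisely because $S$ is a torus. We lift them
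to classes in intersection cohomology. The first class maps the period sheaf of $H_1$ to its Hecke
transform, and the second one removes the Hecke operator after integration over $\Bun_{H_2}$. The composition
commutes with excursion operators, since Hecke operators do. On the regular locus the two Schubert
varieties meet in finitely many points, and a triangularity argument shows that we obtain all
translation operators which are invariant under monodromy.

\vskip 8truept\noindent{\bf Remark.}
We do not prove the conjecture of \cite{BKV}. Theorem A concerns the image of $\Zs$, and its new content is
that it holds for relative trace formulas. Like the theorem of \cite{BKV}, and unlike that of \cite{Ha}, it is a
statement about the regular locus. Pairs whose generic stabilizer is non-abelian or disconnected are not
treated.

\vskip 8truept\noindent{\bf Plan of the paper.}
Section 1 sets up relative orbital integrals, states the main theorem, and deduces Theorem A from it.
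In Section 2 we construct the local correspondences and compute their local terms. In Section 3 we
globalize them and prove the main theorem. Theorem B is proved in Section 4.

\vskip 8truept\noindent{\bf Conventions.}
(a) We write $p$ for the residue characteristic of $F$ and $\Fbar$ for a separable closure. We fix a prime
$\ell\neq p$, an isomorphism $\qlbar\cong\mathbb C$ and a square root of the cardinality of the residue field.
Functions take values in $\qlbar$. Haar measures are chosen so that open pro-$p$ subgroups have volume in $p^{\mathbb Z}$.

(b) Let $C$ be the completion of $\Fbar$. All v-stacks are taken over $\Spd C$, which provides a fixed leg
on the Fargues--Fontaine curve. Tate twists are trivialized. We use the six operations of \cite{Sch}, and their
extension to non-representable morphisms \cite{GHW}.

\vskip 8truept\noindent{\bf Related works.}
For conjugation-invariant distributions, the action of Hecke operators on elliptic characters was computed by
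Hansen, Kaletha and Weinstein \cite{HKW}. The idea of deducing stability from this computation is due to
Fu \cite{Fu}, and Hansen \cite{Ha} combined it with the commutation of Hecke and excursion operators and with
Arthur's theory of elliptic characters. We follow the same general strategy. The operators of
Section 2 replace the Lefschetz formula, and they treat elliptic and non-elliptic orbits together.

Endoscopy for symmetric varieties was developed by Leslie \cite{Le1,Le2}. Period sheaves come from \cite{BZSV},
and were studied on the Fargues--Fontaine curve in \cite{TL}. The two halves of our operators are related to the
relative Satake category of Gaitsgory and Nadler \cite{GN}. Their composition is an analog of a monopole operator
of Braverman, Finkelberg and Nakajima \cite{BFN}, acting as in \cite{HiKW}. That such operators act on
orbital integrals through a component group is parallel to the theorem of Yun \cite{Yun} used in \cite{BKV}.

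\section{Relative orbital integrals}

\subsection{Toral pairs}

\begin{Emp} \label{E:toral}
{\bf Notation.}
(a) Let $H_1,H_2\subset G$ be connected reductive subgroups. The group $H=H_1\times H_2$ acts on $G$ by
$(h_1,h_2)\cdot g=h_1gh_2^{-1}$. Let $\chi:G\to\fc:=\Spec F[G]^H$ be the quotient map.

(b) The pair is \emph{toral} if there is a smooth non-empty open subscheme $\fc^\circ\subset\fc$ with the following
properties, where $U:=\chi^{-1}(\fc^\circ)$. The maps $U\to\fc^\circ$ and $H\times U\to U\times_{\fc^\circ}U$ are smooth
and surjective, and the stabilizers of geometric points of $U$ are tori. We fix such a $\fc^\circ$ and call
$U$ the \emph{regular locus}.

(c) The stabilizers form a torus over $U$. Being commutative, it descends to a torus $S$ over $\fc^\circ$, and
$[U/H]\to\fc^\circ$ is an $S$-gerbe.

(d) In characteristic zero, generic $H$-orbits in $G$ are closed \cite{Lu1}. By the slice theorem \cite{Lu2},
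the pair is therefore toral as soon as the generic stabilizer is a torus.
\end{Emp}

\begin{Emp}
{\bf Examples.}
(a) Let $G=G_0\times G_0$, and let $H_1=H_2$ be the diagonal. Then $[G/H]=[G_0/G_0]$, and one can take for
$U$ the strongly regular semisimple locus. The Galois pair $H_1=H_2=G_0\subset\Res_{F'/F}G_0$, for a separable
quadratic extension $F'/F$, is a form of this one. Both are toral in every characteristic.

(b) In characteristic zero the following are toral, together with all their forms:
$H_1=H_2=GL_n\times GL_n$ in $GL_{2n}$; $H_1=H_2=GL_n\times GL_{n+1}$ in $GL_{2n+1}$; and $(SO_{2n},Sp_{2n})$ in $GL_{2n}$.
\end{Emp}

\begin{Emp} \label{E:mon}
{\bf Monodromy.}
(a) Let $\bX=X_*(S)$ be the local system of cocharacters, viewed also as an \'etale scheme over $\fc^\circ$.
Fix $a_0\in\fc^\circ(\Fbar)$ and set $X:=X_*(S_{a_0})$. Since $\fc^\circ$ is normal and geometrically connected, the
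geometric and arithmetic monodromy groups $\Omega\lhd\Omega'$ are finite subgroups of $GL(X)$. The connected
components of $\bX_{\Fbar}$ are indexed by $X/\Omega$. We set
\[
\wh S:=\Spec\qlbar[X],\qquad \bR:=\qlbar[X]^{\Omega}.
\]

(b) For $a\in\fc^\circ(F)$, parallel transport identifies $X_*(S_a)$ with $X$, uniquely up to $\Omega$. The Galois group
then acts through a subgroup $\Delta_a\subset\Omega'$. Kottwitz \cite{Ko} identifies $B(S_a)$ with the coinvariants
$X_{\Delta_a}$, and $H^1(F,S_a)$ with their torsion subgroup. So we have a canonical homomorphism
\[
\bR\to\qlbar[B(S_a)]=\C O(\wh S^{\Delta_a}).
\]
Nothing below depends on the sign of the Kottwitz isomorphism, because inversion preserves $\bR$. We fix this sign
in \ref{E:fibers}.

(c) Each $\nu\in X$ is a cocharacter $(\nu_1,\nu_2)$ of $H$, defined up to conjugacy, and $\nu_1,\nu_2$ are conjugate
in $G$. Let $d_i$ be the sum of the positive weights of $\nu_i$ on $\Lie H_i$, and let $d$ be the sum of the positive weights
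of $\nu_1$ on $\Lie G$.
\end{Emp}

\begin{Lem} \label{L:weights}
(a) Two elements of $X$ are $H$-conjugate if and only if they lie in the same $\Omega$-orbit.

(b) We have $d=d_1+d_2$.
\end{Lem}

\begin{proof}
(a) The preimage in $U\times_{\fc^\circ}\bX$ of a component of $\bX_{\Fbar}$ is connected and carries a family of
cocharacters of $H$. The conjugacy class is constant in such a family, which gives the ``if'' part.

Conversely, it suffices to show that if one cocharacter $\nu$ of $H$ fixes two points $g,g'\in U(\Fbar)$, then
$(\chi(g),\nu)$ and $(\chi(g'),\nu)$ lie in the same component of $\bX_{\Fbar}$. The fixed locus
$G^\nu=\{g:\nu_1=g\nu_2g^{-1}\}$ is a torsor under the connected group $Z_G(\nu_1)$. Hence $U\cap G^\nu$ is irreducible,
and its image in $\bX_{\Fbar}$ is connected.

(b) For $g\in U(\Fbar)$ above $a_0$, we have an exact sequence of $S_{a_0}$-modules
\[
0\to\Lie S_{a_0}\to\Lie H_1\oplus\Lie H_2\to T_gG\to T_{a_0}\fc^\circ\to0 .
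\]
The two outer terms are trivial modules, and $\nu$ acts on $T_gG\cong\Lie G$ through $\nu_1$.
\end{proof}

\subsection{Formulation of the main theorem}

\begin{Emp}
{\bf Test functions.}
Let $\Xi$ be the set of $\xi=(\xi_1,\xi_2)\in H^1(F,H)$ such that $\xi_1$ and $\xi_2$ have the same image in $H^1(F,G)$.
Twisting by $\xi$ gives a toral pair $H_1^\xi,H_2^\xi\subset G^\xi$, together with an isomorphism
$[G^\xi/H^\xi]\cong[G/H]$. We set
\[
\C C:=\bigoplus_{\xi\in\Xi}C_c^\infty(G^\xi(F)),\qquad \C C^{reg}:=\bigoplus_{\xi\in\Xi}C_c^\infty(U^\xi(F))\subset \C C .
\]
By a \emph{distribution} we mean a linear functional on $\C C$.
\end{Emp}

\begin{Emp} \label{E:orb}
{\bf Orbital integrals.}
(a) Let $A\subset\fc^\circ(F)$ be the union of the open sets $\chi(U^\xi(F))$. For $a\in A$, let $\Orb_a$ be the set of
$H^\xi(F)$-orbits above $a$, for all $\xi$. This is the set of isomorphism classes of $F$-points of the gerbe over $a$,
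so it is a torsor under $H^1(F,S_a)$. Let $B_a\supset\Orb_a$ be the induced $B(S_a)$-torsor.

(b) Fix Haar measures on the groups $H^\xi(F)$ and $S_a(F)$. Each orbit $o\in\Orb_a$ is closed, so it defines an orbital integral
$O_o$ on $\C C$. We collect these into
\[
O_a(f):=\sum_{o\in\Orb_a}O_o(f)\,[o]\in\qlbar[B_a].
\]
By \ref{E:mon} (b), the algebra $\bR$ acts on $\qlbar[B_a]$.

(c) A choice of base point in $\Orb_a$ turns $O_a(f)$ into a function on $\wh S^{\Delta_a}$. It is locally constant, since
$H^1(F,S_a)$ is torsion. Its value at $\kappa$ is the \emph{$\kappa$-orbital integral} $O_a^\kappa(f)$, and its value
at $1$ is the \emph{stable orbital integral}.

(d) An \emph{endoscopic type} is an $\Omega$-orbit $\uk\subset\wh S$. We call $f\in\C C$ \emph{$\uk$-null} if $O^\kappa_a(f)=0$
for all $a\in A$ and all $\kappa\in\uk\cap\wh S^{\Delta_a}$. A distribution is \emph{stable} if it kills all $\{1\}$-null functions.
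It is \emph{stable on the regular locus} if it kills those which lie in $\C C^{reg}$.
\end{Emp}

\begin{Emp} \label{E:center}
{\bf The spectral center.}
Let $\Zs=\C O(Z^1(W_F,\wh G)_{\qlbar})^{\wh G}$. By \cite[IX.5, IX.7]{FS}, this ring maps to the Bernstein center of
each $G^\xi(F)$. We let it act on $C_c^\infty(G^\xi(F))$ through the right regular representation, and on distributions by
transposition.

On any finite set of elements of $\C C$, a given $z\in\Zs$ acts as a linear combination of excursion operators,
each defined over the ring of integers of a finite extension of $\mathbb Q_\ell$. Indeed, the action on these elements factors through the
parameters which are trivial on some open subgroup of wild inertia \cite[IX.5.1]{FS}. In characteristic zero, the invariant
functions on those parameters are spanned by excursion operators \cite[VIII.3, VIII.4]{FS}.
\end{Emp}

The following theorem will be proved in subsection \ref{SS:proof}.

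\begin{Thm} \label{T:main}
Let $f_1,\dots,f_k\in\C C^{reg}$ and $r_1,\dots,r_k\in\bR$ satisfy $\sum_jr_jO_a(f_j)=0$ for all $a\in A$.
Then for all $z\in\Zs$ and $a\in A$ we have
\[
\sum_jr_jO_a(zf_j)=0 .
\]
\end{Thm}

The functions $zf_j$ need not lie in $\C C^{reg}$, and their supports can lie over other points of $\fc(F)$ than those of the $f_j$.
The next corollary contains Theorem A.

\begin{Cor} \label{C:types}
Let $z\in\Zs$.

(a) If $f\in\C C^{reg}$ is $\uk$-null, then so is $zf$.

(b) If $D$ is a stable distribution, then $zD$ is stable on the regular locus.

(c) If $f\in C_c^\infty(U^\xi(F))$ and $f'\in C_c^\infty(U^{\xi'}(F))$ have the same stable orbital integrals, then so do $zf$ and $zf'$.
\end{Cor}

\begin{proof}
Let $N\subset\wh S$ be the union, over all subgroups $\Delta\subset\Omega'$, of the connected components of $\wh S^\Delta$
which do not meet $\uk$. Then $N$ is closed, $\Omega$-stable and disjoint from $\uk$. So there is $r\in\bR$ which vanishes on
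$N$ and equals $1$ on $\uk$.

By \ref{E:orb} (c), the function $O_a(f)$ vanishes on every component of $\wh S^{\Delta_a}$ which meets $\uk$. Hence $rO_a(f)=0$
for all $a$, and Theorem \ref{T:main} gives $rO_a(zf)=0$. Evaluating on $\uk$, we get (a). Parts (b) and (c) follow from
the case $\uk=\{1\}$.
\end{proof}

\section{Correspondences on affine Grassmannians}

Throughout this section we fix $\nu=(\nu_1,\nu_2)\in X$, and let $\mu$ be the common $G$-conjugacy class of $\nu_1$ and $\nu_2$.

\subsection{Cycle classes}

\begin{Emp} \label{E:gr}
{\bf Recollections.}
(a) For a connected reductive group $K$ over $F$, let $\Gr_K=LK/L^+K$ be the $B^+_{dR}$-affine Grassmannian. Its Schubert
varieties are proper. Its Schubert cells are the $L^+K$-orbits, and they are cohomologically smooth. The stabilizer of a point is an
extension of a parabolic subgroup by a pro-unipotent group which is filtered by vector groups \cite[VI.2]{FS}. In particular the stabilizer is
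connected, so the dualizing complex of a cell of dimension $n$ is $\zl[2n]$.

(b) The maps $\Gr_{H_i}\to\Gr_G$ are closed embeddings \cite[Lemma 19.1.5]{SW}. We set $\Gr:=\Gr_{G,\leq\mu}$ and
$\Gr_i:=\Gr_{H_i,\leq\nu_i}$, and let $j_i:\Gr_i\hookrightarrow\Gr$ be the inclusion. The open cells $\Gr^\circ$ and $\Gr_i^\circ\subset\Gr^\circ$
have dimensions $d$ and $d_i$. We put $m:=d_2-d_1$. By Lemma \ref{L:weights} (b),
\[
m=d-2d_1=2d_2-d .
\]

(c) Let $\C S$ be the perverse $!$-extension of $\zl[d]$ from $\Gr^\circ$ to $\Gr$. It lies in the Satake category, and up to bounded torsion both
$\C S$ and its Verdier dual $\mathbb D\C S$ are the intersection complex \cite[VI.7.5]{FS}. Their $!$-restrictions to any Schubert cell are bounded
complexes with constant, finitely generated cohomology sheaves, which are torsion in degrees $\not\equiv d \pmod 2$. This is the usual parity
property. It holds on the special fiber by \cite[Lemma 2.1]{Zhu} (and classically in equal characteristic), and it passes to $\Spd C$
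by \cite[VI.6.7]{FS}.
\end{Emp}

\begin{Lem} \label{L:classes}
There exist an $L^+H_1$-equivariant morphism $u_1:\zl\to j_1^!\C S[m]$ on $\Gr_1$ and an $L^+H_2$-equivariant morphism
$u_2:j_2^*\C S[m]\to\omega_{\Gr_2}$ on $\Gr_2$, such that the restriction of each $u_i$ to $\Gr_i^\circ$ is a non-zero multiple of an isomorphism.
\end{Lem}

\begin{proof}
Put $\C F=\C S$ if $i=1$, and $\C F=\mathbb D\C S$ if $i=2$. In both cases $j_i^!\C F$ restricts to $\zl[2d_i-d]$ on $\Gr_i^\circ$, and we have to show that
the restriction map
\[
H^{d-2d_i}_{L^+H_i}(\Gr_i,j_i^!\C F)\to H^{d-2d_i}_{L^+H_i}(\Gr^\circ_i,j_i^!\C F)\cong\zl
\]
is non-zero. Its cokernel embeds into the cohomology with supports in $\Gr_i\smallsetminus\Gr_i^\circ$ in degree $d-2d_i+1$. This boundary is a finite
union of $L^+H_i$-orbits. So it is enough to show that for each orbit $j:O\hookrightarrow\Gr$, the group $H^n_{L^+H_i}(O,j^!\C F)$ is torsion
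for $n\not\equiv d\pmod 2$.

The orbit $O$ lies in a Schubert cell $O'$ of $\Gr$. By \ref{E:gr} (a), the $!$-pullback from $O'$ to $O$ shifts constant sheaves by an even
integer. So by \ref{E:gr} (c), the cohomology sheaves of $j^!\C F$ are constant, and torsion in degrees $\not\equiv d\pmod 2$.
By \ref{E:gr} (a) again, $H^*_{L^+H_i}(O,\zl)$ is the cohomology of the classifying stack of a connected reductive group. It is therefore finitely
generated in each degree, and torsion in odd degrees. The hypercohomology spectral sequence finishes the proof.
\end{proof}

\subsection{Local terms}

\begin{Emp} \label{E:Q}
{\bf The local correspondence.}
We fix $u_1,u_2$ as in Lemma \ref{L:classes}.

(a) Consider $\alpha:L^+G\times\Gr_2\to\Gr$, $(g,x)\mapsto gx$, and the closed subspace $Q:=\alpha^{-1}(\Gr_1)$. The projection
$\tau:Q\to L^+G$ is proper. It is equivariant for the action
$(h_1,h_2)(g,x)=(h_1gh_2^{-1},h_2x)$ of $L^+H$.

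(b) Pulling back the adjoint $j_{1!}\zl\to\C S[m]$ of $u_1$, and using the equivariance of $\C S$, we get a morphism
\[
\mathbb Z_{\ell,Q}\to\alpha^*\C S[m]\cong\pr_2^*j_2^*\C S[m]
\]
on $L^+G\times\Gr_2$. Push it forward to $L^+G$ and compose with the trace map defined by $u_2$. The result is a morphism
\[
t:\tau_!\zl\to\zl
\]
on the quotient stack $[L^+G/L^+H]$.

(c) For $\la=(\la_1,\la_2)\in X$ we write $\la\leq\nu$ if $\la_i\leq\nu_i$ in the dominance order of $H_i$, for $i=1,2$. By Lemma
\ref{L:weights} (a), these $\la$ form finitely many $\Omega$-orbits. Let $\bX_{\leq\nu}$ be the union of the corresponding components of $\bX_{\Fbar}$.
\end{Emp}

\begin{Prop} \label{P:local}
(a) The restriction of $\tau$ to $L^+U$ is the finite \'etale cover $L^+U\times_{\fc^\circ}\bX_{\leq\nu}\to L^+U$.

(b) Over $L^+U$, the morphism $t$ is the trace map weighted by an $\Omega$-invariant function $c_\nu:\{\la\in X:\la\leq\nu\}\to\zl$.

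(c) We have $c_\nu(\nu)\neq0$.
\end{Prop}

\begin{proof}
(a) The fiber of $\tau$ over $g\in L^+G$ consists of those $h\in\Gr_1\times\Gr_2\subset LH/L^+H$ for which $h^{-1}\cdot g\in L^+G$.
Let $g\in L^+U$. Then $h^{-1}\cdot g$ has the same image in $\fc$ as $g$, so it also lies in $L^+U$. By \ref{E:toral} (b), the transporter
between these two points is a smooth torsor over $B^+_{dR}$, so it is locally trivial. Thus locally $h\in LS_g\cdot L^+H$, where $S_g$ is the
stabilizer of $g$. Conversely, all such $h$ satisfy $h^{-1}\cdot g\in L^+G$.

Since $S_g$ is a torus, $LS_g/L^+S_g$ is the \'etale sheaf $X_*(S_g)$. A cocharacter $\la$ corresponds to the point $\la(\varpi)$, where $\varpi$ is a uniformizer
of $B^+_{dR}$. This point lies in $\Gr_1\times\Gr_2$ exactly when $\la\leq\nu$.

(b) By (a) and adjunction, $t$ is given over $L^+U$ by a continuous $\zl$-valued function on $Q$. Let $\bX'$ be a component of $\bX_{\Fbar}$. Then
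$U':=U\times_{\fc^\circ}\bX'$ is a smooth connected variety, and $L^+U\times_{\fc^\circ}\bX'=L^+U'$. The map $L^+U'\to (U'_C)^\diamond$ is a limit of
torsors under vector bundles, so $L^+U'$ is connected. Hence our function is constant on it.

(c) The action of $L^+G$ on $\Gr$ factors through a finite-level quotient $G_N$, which is cohomologically smooth. Forget the $L^+H$-equivariance. Then $t$ is the
pullback of the morphism obtained by repeating \ref{E:Q} with $G_N$ in place of $L^+G$, and we use the same letters for this finite-level version.

Let $Q^\circ\subset Q$ be the open subspace where $x\in\Gr_2^\circ$ and $gx\in\Gr_1^\circ$, and let $i:Q^\circ\to G_N\times\Gr_2^\circ$ be the inclusion.
On $Q^\circ$, the adjoint of $t$ is the composition
\[
\zl\xrightarrow{\ u_1\ }i^!\zl[2d_2]\xrightarrow{\ u_2\ }i^!\pr_1^!\zl=\tau^!\zl .
\]
The second arrow is a non-zero multiple of an isomorphism by Lemma \ref{L:classes}.

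The group $G_N$ acts transitively on $\Gr^\circ$ with cohomologically smooth stabilizers, and $\Gr_2^\circ$ is cohomologically smooth.
Therefore $\alpha:G_N\times\Gr_2^\circ\to\Gr^\circ$ is cohomologically smooth, and $\alpha^*$ commutes with $!$-restriction to $\Gr_1^\circ$.
So the first arrow is also a non-zero multiple of an isomorphism.

Over the regular locus $\tau$ is \'etale, by (a) and descent, so $\tau^!\zl=\zl$ there. The points of $Q$ indexed by $\nu$ lie in $Q^\circ$, and (c) follows.
\end{proof}

\begin{Cor} \label{C:span}
The elements $r_\nu:=\sum_{\la\leq\nu}c_\nu(\la)e^\la$, for $\nu\in X$, span $\bR$ over $\qlbar$.
\end{Cor}

\begin{proof}
Let $\la\leq\nu$. If $\la$ is $H$-conjugate to $\nu$, then $\la\in\Omega\nu$ by Lemma \ref{L:weights} (a). Otherwise the number $d_1+d_2$ is smaller for $\la$ than for $\nu$.
So by Proposition \ref{P:local} (c) and induction on $d_1+d_2$, the span contains the sum of the $e^\la$ over any $\Omega$-orbit.
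\end{proof}

\section{Period sheaves and excursion operators}

In this section $E/\mathbb Q_\ell$ is a finite extension containing the chosen square root, $\La=\C O_E/\ell^n$, and $z$ is an excursion operator defined over $\C O_E$.

\subsection{Orbital integrals as restrictions of cohomology classes}

\begin{Emp} \label{E:Y}
{\bf The period sheaf.}
(a) Let $\iota_i:\Bun_{H_i}\to\Bun_G$ be the natural maps. Their fibers are spaces of sections of smooth affine fibrations over the curve, so the functors
$\iota_{i!}$ are defined (see \cite[IV.4.2]{FS} and \cite{GHW}). We set
\[
\C P:=\iota_{1!}\La,\qquad \C Y:=\Bun_{H_1}\times_{\Bun_G}\Bun_{H_2}.
\]
Thus $\C Y$ is the stack of maps from the curve to $[G/H]$. By base change,
\begin{equation} \label{Eq:Y}
R\Gamma_c(\C Y,\La)=R\Gamma_c(\Bun_{H_2},\iota_2^*\C P).
\end{equation}

(b) The category $D(\Bun_G,\La)$ is unchanged by our base change to $\Spd C$ \cite[V.2.3]{FS}, and $z$ defines an endomorphism $M\mapsto z_M$ of its identity
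functor. On the open stratum $[*/G^\xi(F)]$ this is the reduction modulo $\ell^n$ of the central element of \ref{E:center}. We let $z$ act on \eqref{Eq:Y} through $z_{\C P}$.

(c) For every Hecke operator $T_W$ we have
\begin{equation} \label{Eq:hecke}
T_W(z_M)=z_{T_WM}.
\end{equation}
This is part of the construction of \cite[IX.2, IX.5]{FS}. Namely, $z$ is a composition $T_1\to T_V\to T_V\to T_1$, whose outer arrows come from morphisms of
representations and whose middle arrow comes from $W_F^I$. The isomorphisms $T_WT_V\cong T_{V\boxtimes W}\cong T_VT_W$ are functorial in $V$ and equivariant, which gives \eqref{Eq:hecke}
for representations $W$ of the $L$-group. Every representation of $\wh G$ is a direct summand of the restriction of such a $W$, so \eqref{Eq:hecke} holds for it too.
\end{Emp}

\begin{Emp} \label{E:fibers}
{\bf Regular fibers.}
(a) Global functions on the curve are constants, so $\chi$ induces a map $\chi:\C Y\to\underline{\fc(F)}$. Let $\C Y_A$ be the preimage of the open set $A$, and let
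$\C Y_a$ be the fiber over $a\in A$. This fiber is the stack of sections of a neutral $S_a$-gerbe, hence a trivial torsor under $\Bun_{S_a}$.
All classes in $B(S_a)$ are basic, so \cite[III.4.5]{FS} gives
\[
\C Y_a=\bigsqcup_{\beta\in B_a}[*/S_a(F)] .
\]
The components indexed by $\Orb_a$ are those containing constant maps.

(b) For each component, $H^0_c([*/S_a(F)],\La)$ is free of rank one. It is generated by the pushforward of $1$ along the \'etale map $[*/S_0]\to[*/S_a(F)]$, where
$S_0$ is any open pro-$p$ subgroup. We identify it with $\La$ by sending this class to $\vol(S_0)^{-1}$, which does not depend on $S_0$.
Restriction to the closed substack $\C Y_a$ therefore gives a map
\[
O_a:H^0_c(\C Y,\La)\to\La[B_a].
\]

(c) Modification of type $\la\in X_*(S_a)$ at the leg is an automorphism of $\C Y_a$. It translates the set of components by the image of $\pm\la$ in $B(S_a)$, with a universal sign.
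It is the identity on automorphism groups, so it respects the identifications in (b). We fix the sign of the Kottwitz isomorphism so that pullback along this automorphism
is multiplication by $e^\la$ on $\La[B_a]$.
\end{Emp}

\begin{Lem} \label{L:orb}
There is a linear map $f\mapsto[f]\in H^0_c(\C Y,\La)$, defined on the $\C O_E$-valued elements of $\C C$, with the following properties.

(a) We have $z[f]=[zf]$.

(b) For $a\in A$, the element $O_a([f])$ is the reduction of $O_a(f)$ modulo $\ell^n$.

(c) If $f\in\C C^{reg}$, then $[f]$ comes from $H^0_c(\C Y_A,\La)$. A class in $H^0_c(\C Y_A,\La)$ which is killed by all the $O_a$ is zero.
\end{Lem}

\begin{proof}
The locus where the $H$-bundle has class $\xi$ is an open substack $[G^\xi(F)/H^\xi(F)]\subset\C Y$. We treat one $\xi$ at a time and drop it from the notation.
Let $V\subset G(F)$ be a compact open subset, stable under an open pro-$p$ subgroup $K\subset H(F)$. We define $[1_V]$ to be $\vol(K)$ times the pushforward of $1$ along
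the \'etale map $[V/K]\to\C Y$. This is independent of $K$ and additive in $V$, so it extends linearly.

(a) The restriction of $\C P$ to $[*/G(F)]$ is the smooth representation $C_c^\infty((H_1\backslash G)(F),\La)$. Take $K$ to be a product $K_1\times K_2$ and push forward in two steps.
We find that $[f]$ is the image of the function $g\mapsto\int_{H_1(F)}f(hg)\,dh$ under the map
\[
\C P|_{[*/G(F)]}\to H^0_c([*/H_2(F)],\iota_2^*\C P)\to H^0_c(\Bun_{H_2},\iota_2^*\C P).
\]
The integration over $H_1(F)$ commutes with right translations, hence with $z$. The displayed map is defined for any sheaf in place of $\C P$ and is functorial in it, so it also commutes with $z$.

(b) Let $o$ be an orbit above $a$. Then $[(V\cap o)/K]$ is a finite disjoint union of stacks $[*/S_j]$, where the $S_j$ are the stabilizers of the $K$-orbits in $V\cap o$.
So the coefficient of $[o]$ in $O_a([1_V])$ is $\sum_j\vol(K)/\vol(S_j)$, which is $O_o(1_V)$.

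(c) The first assertion holds by construction. Since $A$ is locally profinite, $H^0_c(\C Y_A,\La)$ is the group of compactly supported sections of the sheaf $R^0\chi_!\La$ on $A$.
By base change, the stalk of this sheaf at $a$ is $\La[B_a]$, and a section with zero germs is zero.
\end{proof}

\subsection{The operators $\C T_\nu$}

We fix $\nu\in X$, use the notation of Section 2, and extend the scalars of $\C S,u_1,u_2,t$ to $\La$.

\begin{Emp} \label{E:T}
{\bf Construction.}
(a) Let $\Hck$ be the stack of modifications $\C E'\dashrightarrow\C E$ of $G$-bundles at the leg, such that the position of $\C E$ relative to $\C E'$ lies in $\Gr$.
Let $h',h:\Hck\to\Bun_G$ be the two projections, which are proper. Then
\[
T(M):=h_!(h'^*M\otimes\C S)
\]
is the Hecke operator attached to a representation of $\wh G$. Define $\Hck_i$ and $h_i',h_i:\Hck_i\to\Bun_{H_i}$ in the same way, using $H_i$ and $\Gr_i$.

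(b) We have $T\C P=w_!\C S$, where $w:\Bun_{H_1}\times_{\Bun_G,h'}\Hck\to\Bun_G$ is induced by $h$. The source of $w$ is a $\Gr$-fibration over $\Bun_{H_1}$, and $\Hck_1$ is the closed
subfibration with fiber $\Gr_1$. Since $u_1$ is $L^+H_1$-equivariant, it gives a morphism $\La_{\Hck_1}\to\C S[m]$ on this stack. We obtain a morphism
\[
\gamma:\C P=\iota_{1!}\La\to\iota_{1!}h_{1!}\La=w_!\La_{\Hck_1}\xrightarrow{\ u_1\ }T\C P[m],
\]
whose first arrow is the unit of adjunction for the proper map $h_1$.

(c) Similarly, $\Hck_2$ is a closed substack of $\Hck\times_{h,\Bun_G}\Bun_{H_2}$, and $u_2$ gives a morphism $h'_{2!}\C S[m]\to\La$ on $\Bun_{H_2}$. So for every $M\in D(\Bun_G,\La)$ we obtain a morphism
\[
\delta_M:R\Gamma_c(\Bun_{H_2},\iota_2^*TM)[m]\to R\Gamma_c(\Hck_2,h_2'^*\iota_2^*M\otimes\C S)[m]\to R\Gamma_c(\Bun_{H_2},\iota_2^*M).
\]
Here the first arrow is restriction, and the second one comes from $u_2$ and the projection formula. The morphism $\delta_M$ is functorial in $M$.

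(d) Using \eqref{Eq:Y}, we define the endomorphism
\[
\C T_\nu:=\delta_{\C P}\circ R\Gamma_c(\Bun_{H_2},\iota_2^*\gamma)
\]
of $R\Gamma_c(\C Y,\La)$.
\end{Emp}

\begin{Prop} \label{P:global}
(a) The operator $\C T_\nu$ commutes with $z$.

(b) The operator $\C T_\nu$ is induced by an endomorphism of $\chi_!\La$. For $a\in A$, this endomorphism acts on the stalk $\La[B_a]$ of $R^0\chi_!\La$ as multiplication by $r_\nu$.
\end{Prop}

\begin{proof}
(a) By the naturality of $z$ and by \eqref{Eq:hecke}, we have
\[
\gamma\circ z_{\C P}=z_{T\C P}[m]\circ\gamma=T(z_{\C P})[m]\circ\gamma .
\]
It remains to apply the functoriality of $\delta_M$ to the endomorphism $z_{\C P}$ of $M=\C P$.

(b) Let $\C Z$ be the stack of triples consisting of an $H_1$-bundle $\C E_1'$, an $H_2$-bundle $\C E_2$, and a modification $\iota_1\C E_1'\dashrightarrow\iota_2\C E_2$ lying in $\Hck$.
It has two closed substacks. On $\C Z_1$ the modification comes from a point $\C E_1'\dashrightarrow\C E_1$ of $\Hck_1$. On $\C Z_2$ it comes from a point $\C E_2'\dashrightarrow\C E_2$ of $\Hck_2$.
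We have proper maps
\[
\sigma:\C Z_1\to\C Y,\quad\text{given by }(\C E_1,\C E_2),\qquad\qquad\tau:\C Z_2\to\C Y,\quad\text{given by }(\C E_1',\C E_2').
\]
By base change, $\C T_\nu$ is the composition
\[
R\Gamma_c(\C Y,\La)\xrightarrow{\sigma^*}R\Gamma_c(\C Z_1,\La)\xrightarrow{u_1}R\Gamma_c(\C Z,\C S[m])\to R\Gamma_c(\C Z_2,\C S[m])\xrightarrow{u_2}R\Gamma_c(\C Y,\La).
\]

Set $\C Q:=\C Z_1\cap\C Z_2$. The restriction of $u_1:\La_{\C Z_1}\to\C S[m]$ to $\C Z_2$ is a morphism $\La_{\C Q}\to\C S[m]|_{\C Z_2}$. Hence $\C T_\nu$ is also the composition
\begin{equation} \label{Eq:corr}
R\Gamma_c(\C Y,\La)\xrightarrow{\sigma^*}R\Gamma_c(\C Q,\La)=R\Gamma_c(\C Y,\tau_!\La_{\C Q})\xrightarrow{\ t'\ }R\Gamma_c(\C Y,\La),
\end{equation}
where $t':\tau_!\La_{\C Q}\to\La$ is formed from $u_1$ and $u_2$ by the recipe of \ref{E:Q} (b).

Restriction to the formal disc at the leg defines a map $\C Y\to[L^+G/L^+H]$. By Beauville--Laszlo gluing, $\tau:\C Z_2\to\C Y$ is the base change along this map of the fibration with total space
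$[(L^+G\times\Gr_2)/L^+H]$, and $\C Q$ is the base change of $[Q/L^+H]$. The morphisms $u_1$ and $u_2$ are pulled back from this local model. So $t'$ is the pullback of $t$, by proper base change.

A point of $\C Q$ is a pair of points of $\C Y$ which are identified away from the leg. Therefore $\chi\circ\sigma=\chi\circ\tau$ on $\C Q$, and \eqref{Eq:corr} is induced by an endomorphism of $\chi_!\La$ whose formation
commutes with passage to fibers.

Let $a\in A$. By Proposition \ref{P:local} (a), the fiber $\C Q_a$ is the disjoint union of copies of $\C Y_a$, indexed by the $\la\leq\nu$. On the copy with index $\la$, the map $\tau$ is the identity and $\sigma$ is the modification
of type $\la$. By Proposition \ref{P:local} (b), the morphism $t'$ has weight $c_\nu(\la)$ on this copy. In view of \ref{E:fibers} (c), the resulting operator on $\La[B_a]$ is multiplication by
$\sum_\la c_\nu(\la)e^\la=r_\nu$.
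\end{proof}

\subsection{Proof of Theorem \ref{T:main}} \label{SS:proof}

By \ref{E:center}, we may assume that $z$ is an excursion operator defined over $\C O_E$. We enlarge $E$, and multiply all $f_j$ by one constant and all $r_j$ by another. Then we may assume that the $f_j$ are $\C O_E$-valued
and, by Corollary \ref{C:span}, that $r_j=\sum_\nu b_{j\nu}r_\nu$ with $b_{j\nu}\in\C O_E$. Fix $n$, and consider the class
\[
c:=\sum_{j,\nu}b_{j\nu}\,\C T_\nu[f_j]\in H^0_c(\C Y,\La).
\]
By Lemma \ref{L:orb} (b),(c) and Proposition \ref{P:global} (b), it comes from a class on $\C Y_A$ whose restriction to each $\C Y_a$ is $\sum_jr_jO_a(f_j)=0$. So $c=0$, by Lemma \ref{L:orb} (c).

Now Proposition \ref{P:global} (a) and Lemma \ref{L:orb} (a) give
\[
0=zc=\sum_{j,\nu}b_{j\nu}\,\C T_\nu[zf_j].
\]
Applying $O_a$, and using Proposition \ref{P:global} (b) and Lemma \ref{L:orb} (b) once more, we find that the element $\sum_jr_jO_a(zf_j)\in\C O_E[B_a]$ is divisible by $\ell^n$.
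This holds for every $n$, so the element is zero. \qed

\section{Application to relative characters}

In this section we assume that the center of $G$ is anisotropic.

\subsection{Endoscopic decomposition of a packet}

\begin{Emp} \label{E:ell}
{\bf The elliptic set.}
(a) Let $A^{ell}\subset A$ be the open subset where $S_a$ is anisotropic, and let $\C C^{ell}\subset\C C^{reg}$ consist of the functions supported above $A^{ell}$. Each $H^\xi(F)$ acts properly on the preimage of $A^{ell}$.
For $a\in A^{ell}$ we have $B_a=\Orb_a$. These finite sets, and the action of $H^1(F,S_a)$ on them, are locally constant in $a$.

Normalize the measures on the $S_a(F)$ in a locally constant way. Since $\chi$ is smooth, orbital integrals then identify the coinvariants $\C C^{ell}_H$ with the locally constant, compactly supported functions on the space of elliptic orbits.
Here and below, the subscript $H$ means coinvariants under $H^\xi(F)$ on the summand $\xi$.

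(b) Only finitely many types $\uk$ meet one of the finite groups $\wh S^{\Delta_a}$ with $a\in A^{ell}$. For each of them, choose $r_{\uk}\in\bR$ which equals $1$ on $\uk$ and $0$ on the others.
Multiplication of orbital integrals by $r_{\uk}$ is a projector $P_{\uk}$ on $\C C_H^{ell}$, and these projectors sum to the identity. The projector $P_{\{1\}}$ is the average over stable classes.
An invariant functional $D$ on $\C C^{ell}$ \emph{has type $\uk$} if $D=D\circ P_{\uk}$. Type $\{1\}$ means that $D$ is stable.
\end{Emp}

\begin{Emp} \label{E:char}
{\bf Relative characters.}
Let $\phi$ be a \emph{supercuspidal} parameter, that is, a semisimple parameter which does not factor through a proper parabolic subgroup of the $L$-group. It is an isolated point of the coarse space of parameters \cite[X.2]{FS}, so it defines an idempotent
$z_\phi\in\Zs$. By \cite[IX.7.3]{FS}, the irreducible representations $\pi$ of $G^\xi(F)$ with parameter $\phi$ are supercuspidal. Therefore $z_\phi$ is the orthogonal projector of $\C C$ onto the span of their matrix coefficients:
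\[
z_\phi\C C=\bigoplus_{\xi,\pi}\pi^\vee\boxtimes\pi,\qquad (z_\phi\C C)_H=\bigoplus_{\xi,\pi}(\pi^\vee)_{H_1^\xi(F)}\otimes\pi_{H_2^\xi(F)}.
\]
By a \emph{relative character with parameter $\phi$} we mean a linear functional on $(z_\phi\C C)_H$, viewed as an invariant distribution $D$ with $D=z_\phi D$.
\end{Emp}

The following result contains Theorem B.

\begin{Thm} \label{T:char}
Let $D$ be a relative character with parameter $\phi$.

(a) For every type $\uk$ as in \ref{E:ell} (b), there is a relative character $D_{\uk}$ with parameter $\phi$ which agrees with $D\circ P_{\uk}$ on $\C C^{ell}$.
Thus $D=\sum_{\uk}D_{\uk}$ on the elliptic set, and $D_{\uk}$ has type $\uk$ there.

(b) Let $a\in A^{ell}$, and suppose that the stable part $D_{\{1\}}$ does not vanish above any neighborhood of $a$. Then for every $\xi$ with $a\in\chi(U^\xi(F))$, there is an irreducible representation $\pi$ of $G^\xi(F)$ with parameter $\phi$ such that
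$\pi^\vee$ is $H_1^\xi(F)$-distinguished and $\pi$ is $H_2^\xi(F)$-distinguished.
\end{Thm}

\begin{Emp}
{\bf Example.}
Let $F$ have characteristic zero, let $G=U(W\oplus W')$ with $\dim W=\dim W'$, and let $H_1=H_2=U(W)\times U(W')$. An elliptic stabilizer is an elliptic maximal torus in each of the four unitary factors of $H$, and the four determinants agree on it.
So twisting by $H^1(F,S_a)$ changes all four hermitian spaces at once.

By (b), if the packet of $\phi$ has a relative character for $(W,W')$ with non-zero stable part on the elliptic set, then it also has a member distinguished by $U(\widetilde W)\times U(\widetilde W')$.
Here $\widetilde W$ and $\widetilde W'$ are the other hermitian spaces of the same dimension.
\end{Emp}

\subsection{Proof of Theorem \ref{T:char}}

\begin{Lem} \label{L:pos}
Let $f\in\C C^{ell}$. If $O_a(z_\phi f)=0$ for all $a\in A^{ell}$, then the image of $z_\phi f$ in $(z_\phi\C C)_H$ is zero.
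\end{Lem}

\begin{proof}
We work on one $G^\xi(F)$, drop $\xi$, and write $\langle\ ,\ \rangle$ for $L^2$-products. Let $\pi$ be an irreducible supercuspidal representation. Since the center is compact, $\pi$ embeds isometrically into $C_c^\infty(G(F))$, as a direct summand for left translations.
For $v\in C_c^\infty(G(F))$ we have
\[
\int_{H_i(F)}\langle hv,v\rangle\,dh=\int_{H_i(F)\backslash G(F)}\Big|\int_{H_i(F)}v(hg)\,dh\Big|^2dg ,
\]
and integration over $H_i(F)$ identifies the $H_i(F)$-coinvariants with $C_c^\infty(H_i(F)\backslash G(F))$. So the left hand side defines a positive definite hermitian form on $\pi_{H_i(F)}$.

Taking tensor products and orthogonal sums as in \ref{E:char}, we see that
\[
(f_1,f_2):=\int_{H(F)}\langle hf_1,f_2\rangle\,dh
\]
is a positive definite form on $(z_\phi\C C)_H$. Since $z_\phi$ is an orthogonal projector commuting with $H(F)$,
\[
(z_\phi f,z_\phi f)=\int_{H(F)}\int_{G(F)}(z_\phi f)(h^{-1}\cdot g)\,\overline{f(g)}\,dg\,dh .
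\]
The integrand has compact support, because $H(F)$ acts properly on the elliptic set and $\chi(\operatorname{supp}f)$ is a compact subset of $A^{ell}$. So we may integrate over $H(F)$ first.
This gives a multiple of an elliptic orbital integral of $z_\phi f$, which is zero by assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:char}]
(a) Let $\C K$ be the kernel of the map $\C C^{ell}_H\to(z_\phi\C C)_H$ induced by $z_\phi$. We claim that $P_{\uk}$ preserves $\C K$. Let $f\in\C C^{ell}$ represent an element of $\C K$, so that $O_a(z_\phi f)=0$ for all $a\in A$.
Let $f'\in\C C^{ell}$ represent $P_{\uk}f$. Then $O_a(f')=r_{\uk}O_a(f)$ for all $a\in A$, both sides being zero outside $A^{ell}$. By Theorem \ref{T:main},
\[
O_a(z_\phi f')=r_{\uk}O_a(z_\phi f)=0 .
\]
Lemma \ref{L:pos} now shows that $f'$ lies in $\C K$, as claimed.

Since $D$ kills $\C K$, so does $D\circ P_{\uk}$. It therefore defines a functional on a subspace of $(z_\phi\C C)_H$, and we take for $D_{\uk}$ any linear extension of this functional.

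(b) The set $\chi(U^\xi(F))\cap A^{ell}$ is an open neighborhood of $a$. By assumption there is $f\in\C C^{ell}$, supported above it, with $D_{\{1\}}(f)\neq0$. By \ref{E:ell} (a), some $f'\in\C C^{ell}$ supported on $G^\xi(F)$ has the same stable orbital integrals as $f$.
Then $D_{\{1\}}(f')=D_{\{1\}}(f)\neq0$. So the summand of $(z_\phi\C C)_H$ indexed by $\xi$ is non-zero, which is the assertion.
\end{proof}

\begin{thebibliography}{HiKW}

\bibitem[BZSV]{BZSV} D. Ben-Zvi, Y. Sakellaridis and A. Venkatesh, {\em Relative Langlands duality}, preprint, 2024.

\bibitem[BKV]{BKV} R. Bezrukavnikov, D. Kazhdan and Y. Varshavsky, {\em A categorical approach to the stable center conjecture}, Ast\'erisque {\bf 369} (2015), 27--97.

\bibitem[BFN]{BFN} A. Braverman, M. Finkelberg and H. Nakajima, {\em Towards a mathematical definition of Coulomb branches of $3$-dimensional $\mathcal N=4$ gauge theories, II}, Adv. Theor. Math. Phys. {\bf 22} (2018).

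\bibitem[FS]{FS} L. Fargues and P. Scholze, {\em Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\bibitem[Fu]{Fu} C. Fu, {\em Stability of elliptic Harish-Chandra characters}, preprint, 2024.

\bibitem[GN]{GN} D. Gaitsgory and D. Nadler, {\em Spherical varieties and Langlands duality}, Mosc. Math. J. {\bf 10} (2010).

\bibitem[GHW]{GHW} D. Gulotta, D. Hansen and J. Weinstein, {\em An enhanced six-functor formalism for diamonds and v-stacks}, preprint, 2022.

\bibitem[Ha]{Ha} D. Hansen, {\em Excursion operators and the stable Bernstein center}, preprint.

\bibitem[HKW]{HKW} D. Hansen, T. Kaletha and J. Weinstein, {\em On the Kottwitz conjecture for local shtuka spaces}, Forum Math. Pi {\bf 10} (2022), e13.

\bibitem[HiKW]{HiKW} J. Hilburn, J. Kamnitzer and A. Weekes, {\em BFN Springer theory}, Comm. Math. Phys. {\bf 402} (2023).

\bibitem[Ko]{Ko} R. Kottwitz, {\em Isocrystals with additional structure}, Compositio Math. {\bf 56} (1985), 201--220.

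\bibitem[Le1]{Le1} S. Leslie, {\em Endoscopy for unitary symmetric spaces}, arXiv:1910.09685.

\bibitem[Le2]{Le2} S. Leslie, {\em Symmetric varieties for endoscopic groups}, arXiv:2401.09156.

\bibitem[Lu1]{Lu1} D. Luna, {\em Sur les orbites ferm\'ees des groupes alg\'ebriques r\'eductifs}, Invent. Math. {\bf 16} (1972), 1--5.

\bibitem[Lu2]{Lu2} D. Luna, {\em Slices \'etales}, M\'em. Soc. Math. France {\bf 33} (1973), 81--105.

\bibitem[Sch]{Sch} P. Scholze, {\em \'Etale cohomology of diamonds}, arXiv:1709.07343.

\bibitem[SW]{SW} P. Scholze and J. Weinstein, {\em Berkeley lectures on $p$-adic geometry}, Annals of Mathematics Studies {\bf 207}, Princeton University Press, 2020.

\bibitem[TL]{TL} Y. Takaya and M. Lin, {\em Categorification of local relative Langlands duality}, arXiv:2601.02258.

\bibitem[Yun]{Yun} Z. Yun, {\em The spherical part of the local and global Springer actions}, Math. Ann. {\bf 359} (2014).

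\bibitem[Zhu]{Zhu} X. Zhu, {\em Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. {\bf 185} (2017), 403--492.

\end{thebibliography}

\end{document}
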